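\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\X}{\mathcal X}
\newcommand{\PP}{\mathbf P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\dt}{\partial_t}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
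\newcommand{\wick}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The universality class of the 3-$d$ stochastic NLW]
{An It\^o--Stratonovich correction on the light cone
and the universality class of the three-dimensional
stochastic nonlinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the scaling limits of three-dimensional wave equations with weak Gaussian forcing and a general causal quadratic nonlinearity of short range. Weak universality fails: the limits form an infinite-dimensional family, indexed by a function on the sphere of null directions. They differ from the solution of Gubinelli, Koch, and Oh by a nonlocal term carried by the light cone. We compute this term, show that it vanishes for Hamiltonian models, that every smooth function on the sphere occurs, and that different functions give different laws. The term already appears when the wave operator is multiplied by $1+\eps\dt$.
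\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Singular stochastic wave equations and their approximations}

The subject of this paper is the renormalized stochastic nonlinear wave equation (SNLW)
\begin{equation}\label{SNLW}
\Box u+\wick{u^2}=\xi,\qquad \Box=\dt^2+1-\Delta,
\end{equation}
on $\T^3=(\R/2\pi\Z)^3$, where $\xi$ is a space-time white noise on $\R_+\times\T^3$. The torus carries the normalized measure. All functions and forcing terms vanish for $t<0$, so that the initial data are zero. Gubinelli, Koch, and Oh \cite{GKO2} constructed local solutions to \eqref{SNLW}. They also proved a \emph{weak universality} theorem, in which \eqref{SNLW} describes the large-scale behavior of a class of smooth microscopic wave equations.

Weak universality is the main reason for studying singular equations. One expects that a modification of the model at a small scale $\eps$ is forgotten as $\eps\to0$, except for the values of finitely many local counterterms. For parabolic equations, this principle is supported by results in the line of Hairer and Quastel \cite{HQ} and by general theorems \cite{H14,BCCH,Duch}. When different approximations do have different limits, as in \cite{H12,HM,HMW}, the discrepancy is a local term. For wave equations, the solution theory has advanced as far as the cubic equation with Gibbs data \cite{BDNY}, and weak universality has been confirmed for several classes of models \cite{GKO1,GKO2,STX,LTW,Liu}. Whether the parabolic framework has a hyperbolic counterpart was raised in \cite{GKO2}.

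We show that the principle is false for \eqref{SNLW}, and we find what replaces it. For $a\in L^\infty(\Sp)$, define
\begin{equation}\label{K}
\K_af(t,x)=\frac\pi2\int_0^t\int_{\Sp}a(\om)\,t'f\big(t',x-(t-t')\om\big)\,d\om\,dt',
\end{equation}
where $d\om$ is the surface measure. This is a weighted integral of $f$ over the whole backward light cone of $(t,x)$. Let $u^a$ be the solution to
\begin{equation}\label{SNLWa}
\Box u+\wick{u^2}+\K_au=\xi
\end{equation}
constructed in Theorem \ref{THM:LWP} below, and let $T_a>0$ be its maximal existence time. The process $u^0$ is the solution of \cite{GKO2}. We begin with the simplest instance of our results.

\begin{theorem}\label{THM:1}
Let $u_\eps$ be the solution to
\begin{equation}\label{third}
(1+\eps\dt)\Box u_\eps+u_\eps^2-\sigma_\eps=\xi,
\end{equation}
where $\sigma_\eps(t)$ is the variance of the solution to $(1+\eps\dt)\Box z=\xi$. As $\eps\to0$, $u_\eps$ converges in probability, up to the time $T_a$, to $u^a$ with $a\equiv\frac12$. On every time interval $[0,T]$, the law of this limit is different from that of the solution to \eqref{SNLW}.
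\end{theorem}

We now describe the general class of models. Let $\HH=[0,\infty)\times\R^3$. For $h=(s,y)\in\HH$ and $\om\in\Sp$, set
\[
\tau_hf(t,x)=f(t-s,x-y),\qquad \ell_\om(h)=s-\om\cdot y .
\]
A \emph{model} consists of a finite signed measure $\mm$ on $\HH^2$, symmetric in its two variables, and a finite signed measure $\eta$ on $\HH$. Both have total mass one. The associated equation is
\begin{equation}\label{micro}
\Box u_\eps+B_\eps(u_\eps,u_\eps)-c_\eps=\xi^\eps,
\end{equation}
where
\[
B_\eps(f,f')=\int\tau_{\eps h}f\cdot\tau_{\eps h'}f'\,\mm(dh,dh'),\qquad
\xi^\eps=\int\tau_{\eps e}\xi\,\eta(de).
\]
Let $\I$ be the forward inverse of $\Box$, and put $\Psi=\I\xi$ and $\Psi^\eps=\I\xi^\eps$. We require that $\Psi^\eps$ have continuous sample paths for each $\eps>0$, and we take $c_\eps(t)=\E[B_\eps(\Psi^\eps,\Psi^\eps)(t,x)]$. Then \eqref{micro} is a classical equation. By the energy estimate, it has a unique maximal solution in $C([0,T_\eps);L^4(\T^3))$. In the variable $U=\eps^2u_\eps(\eps\,\cdot)$, it is a wave equation on a large torus with the fixed nonlinearity $B_1(U,U)$ and a noise of size $\eps^2$. This is the scaling regime of \cite{GKO2}.

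Let $\rho$ be the marginal of $\mm$. The \emph{anomaly} of the model is the bounded function
\begin{equation}\label{a}
a(\om)=\int\sgn\ell_\om(h+h_1-h_1'+e-e')\,\rho(dh)\,\mm(dh_1,dh_1')\,\eta(de)\,\eta(de'),
\end{equation}
with $\sgn0=0$. Our main result states that it is the only feature of the model that survives in the limit.

\begin{theorem}\label{THM:2}
Let $(\mm,\eta)$ be a model with anomaly $a$. For all $T>0$, $\sigma>\frac12$, and $\lambda>0$,
\[
\lim_{\eps\to0}P\Big(T<T_a,\ \text{and either }T_\eps\le T\text{ or }
\|u_\eps-u^a\|_{C([0,T];H^{-\sigma})}>\lambda\Big)=0 .
\]
\end{theorem}

The next theorem describes the resulting universality class. Here $u^a$ is regarded as a process killed at time $T_a$.

\begin{theorem}\label{THM:3}
\textup{(i)} If $a\ne a'$ in $L^\infty(\Sp)$, then $u^a$ and $u^{a'}$ have different laws on $[0,T]$ for every $T>0$.

\textup{(ii)} Every real $a\in C^\infty(\Sp)$ is the anomaly of a model.

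\textup{(iii)} If $\rho$ is even, then $a=0$ for every $\eta$. This is the case for the pointwise square, and whenever $B_1(u,u)$ is the gradient of a translation invariant cubic functional of $u(t)$.

\textup{(iv)} For $b\in\R^3$ with $|b|<1$, the renormalized local equation
\begin{equation}\label{fourth}
(1+\eps\dt)\big(1+\eps\dt+\eps b\cdot\nabla\big)\Box u_\eps+u_\eps^2-\sigma_{\eps,b}=\xi,
\end{equation}
where $\sigma_{\eps,b}(t)$ is the variance of its linear solution, is a model with anomaly
\[
a_b(\om)=\frac12+\frac{1-b\cdot\om}{2(2-b\cdot\om)^2}.
\]
The functions $a_b$ span an infinite-dimensional space.
\end{theorem}

In particular, no finite-dimensional space of counterterms accounts for the possible limits, even among scalar differential equations with the nonlinearity $u^2$ and the noise $\xi$. A solution theory that covers these models needs an infinite-dimensional renormalization group acting by nonlocal operators. On the other hand, part (iii) explains why the known results have not met this phenomenon. It also shows that a causal space-time mollification of the noise needs no new counterterm. In \cite{GKO2}, space-time mollifiers were assumed to be even in $x$, and the general case was left open.

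\subsection{The origin of the correction}

The following heuristic is not used in the proofs. Ignore the mass and the periodicity, and write $\tau=t-t'>0$ and $r=|x-x'|$. The kernel of $\I$ and the leading part of the covariance of $\Psi$ are
\[
\frac{\delta(\tau-r)}{4\pi r}\qquad\text{and}\qquad\frac{\pi^2t'}{r}\,\mathbf 1_{\{r>\tau\}} .
\]
The mean of the operator $f\mapsto\Psi\,\I(\Psi f)$ is given by their product. Thus a Dirac mass is multiplied by a function that jumps on its support, as in the definition of a stochastic integral. The construction in \cite{GKO2} assigns to the jump the Stratonovich value $\frac12$. A short delay in the nonlinearity assigns to it the It\^o value $0$, which corresponds to $a\equiv1$. In the parabolic setting, the corresponding product is singular at a single point, and the ambiguity is therefore local. Here it is singular on a cone, and a separate choice is made along each light ray.

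The correction can also be written in kinetic form:
\[
\K_au=\int_{\Sp}a(\om)F(t,x,\om)\,d\om,\qquad(\dt+\om\cdot\nabla)F=\tfrac\pi2\,t\,u .
\]
The function $F$ describes a perturbation of the gas of waves of frequency $\eps^{-1}$. Operators of this form are known in thermal field theory as hard thermal loops \cite{BI}. The closest mathematical works that we know are those of Hairer and Maas \cite{HM}, who found a local It\^o--Stratonovich correction for Burgers-type equations, and of Li, Li, Liu, Oh, and Tzvetkov \cite{LLLOT}. In the latter, an average over directions produces a new \emph{noise} for a two-dimensional wave equation beyond variance blowup. No variance blowup occurs in our setting.

\subsection{The paracontrolled approach}

We use a variant of the paracontrolled ansatz of \cite{GKO2}, which in turn builds on \cite{GIP}. Let $\PP_K$, $K=1,2,4,\dots$, be the Littlewood--Paley projectors. We split a product $f\psi=\sum_{L,K}\PP_Lf\,\PP_K\psi$ into three parts:
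\[
\Pi_<(f,\psi)=\sum_{L\le K^{1/8}/64}\PP_Lf\,\PP_K\psi,\qquad
\Pi_=(f,\psi)=\sum_{K/8\le L\le8K}\PP_Lf\,\PP_K\psi,
\]
and the sum $\Pi_*(f,\psi)$ over the remaining pairs. Let $B_\eps^<$, $B_\eps^=$, and $B^*_\eps$ be defined as $B_\eps$, with the product replaced by these parts. Set
\begin{align*}
Y^\eps&=\I\big(B_\eps(\Psi^\eps,\Psi^\eps)-c_\eps\big),\qquad
Z^\eps=B_\eps^=(Y^\eps,\Psi^\eps),\\
R^\eps f&=B_\eps^=\big(\I B_\eps^<(f,\Psi^\eps),\Psi^\eps\big).
\end{align*}
Then $u_\eps=\Psi^\eps+w$ solves \eqref{micro} provided that
\begin{equation}\label{syse}
\begin{split}
w&=-Y^\eps-2\I B_\eps^<(w,\Psi^\eps)+v,\\
v&=-\I\big[B_\eps(w,w)+2B^*_\eps(w,\Psi^\eps)+2B_\eps^=(v,\Psi^\eps)-2Z^\eps-4R^\eps w\big].
\end{split}
\end{equation}
This follows by inserting the first equation into $B_\eps^=(w,\Psi^\eps)$.

Throughout the paper, we fix
\[
\delta=\tfrac1{100},\qquad\kappa=\tfrac1{200},\qquad p=\tfrac3{1-\delta},\qquad
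E=H^{\frac14}\cap L^p,\qquad\X=E\times H^{\frac12+\delta}.
\]
We abbreviate $L^q([0,T];E)$ to $L^q_TE$, and write $C_TE$ for the continuous functions that vanish at $t=0$. An operator is \emph{causal} if its output on $[0,t]$ depends only on its input on $[0,t]$. The next proposition contains the main point of the paper.

\begin{proposition}\label{PROP:main}
There are processes $Y$, $Z$ and a random causal operator $R$, adapted to $\xi$ and independent of the model, with the following property. Given a model with anomaly $a$, every sequence $\eps\to0$ has a subsequence along which, almost surely and for all $T>0$,
\begin{itemize}
\item[(i)] $Y^\eps\to Y$ in $C_TE$\textup;
\item[(ii)] $Z^\eps\to Z-\frac12\K_a\Psi$ in $L^2_TH^{-\frac14}$\textup;
\item[(iii)] the operators $R^\eps$ are uniformly bounded from $L^2_TL^2$ to $L^2_TH^{-\frac14}$, and converge strongly to $R-\frac14\K_a$.
\end{itemize}
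\end{proposition}

The two corrections add up to $\K_a(\Psi+w)$ in \eqref{syse}. Hence the limiting system is
\begin{equation}\label{sys}
\begin{split}
w&=-Y-2\I\Pi_<(w,\Psi)+v,\\
v&=-\I\big[w^2+2\Pi_*(w,\Psi)+2\Pi_=(v,\Psi)-2Z-4Rw+\K_a(\Psi+w)\big].
\end{split}
\end{equation}

\begin{theorem}\label{THM:LWP}
Let $a\in L^\infty(\Sp)$. Almost surely, \eqref{sys} has a unique maximal solution $(w,v)\in C([0,T_a);\X)$. It is adapted, and $T_a$ is a positive stopping time. The process $u^a=\Psi+w$ satisfies \eqref{SNLWa} in the sense of distributions, with
\begin{equation}\label{square}
\wick{u^2}=\lim_{\eps\to0}\Big((\varrho_\eps*u)^2-\E\big[(\varrho_\eps*\Psi)^2\big]\Big).
\end{equation}
Here $\varrho_\eps=\eps^{-3}\varrho(\cdot/\eps)$ is any smooth compactly supported spatial mollifier, and the limit holds in probability in $L^1_TH^{-2}$ on the event $\{T<T_a\}$.
\end{theorem}

Note that the meaning \eqref{square} of the square does not depend on $a$. It is shown in \cite{GKO2} that the solution constructed there is the limit of the solutions with spatially mollified noise. These are models with $a=0$, so that solution coincides with $u^0$ on its interval of existence.

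\begin{remark}
Our results concern quadratic nonlinearities and Gaussian noise, and they stop at the blowup time. The same product of kernels occurs in the hyperbolic $\Phi^4_3$-model, where we expect an analogous correction. We do not prove this. In two dimensions the sum $\sum|k|^{-3}$ behind the correction converges, and the mechanism is absent.
\end{remark}

\section{Notations and basic lemmas}

Implicit constants may depend on $T$, but never on the shifts $h\in\HH$. We write $\jb n=(1+|n|^2)^{1/2}$ and $x_+=\max(x,0)$. Fix a smooth nonincreasing function $\phi$ with $\phi=1$ on $[0,1]$ and $\phi=0$ on $[2,\infty)$. The symbol of $\PP_K$ is $\varphi_1(k)=\phi(|k|)$ for $K=1$, and $\varphi_K(k)=\phi(|k|/K)-\phi(2|k|/K)$ for $K\ge2$. We put $\wt\varphi_K=\sum_{K/8\le L\le8K}\varphi_L$ and let $\wt\PP_K$ be the corresponding multiplier.

\subsection{Product estimates}
Define
\[
\|\psi\|_{\cS_T}=\sum_KK^{-\frac12-\kappa}\|\PP_K\psi\|_{L^2_TL^\infty}.
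\]
The shifts $\tau_h$ commute with $\I$ and distribute over products. On each of the spaces $\cS_T$, $C_TE$, $C_TH^s$, and $L^2_TH^s$, they are contractions that depend strongly continuously on $h$. We recall the energy estimate
\begin{equation}\label{energy}
\|\I F\|_{C_tH^{s+1}}\les\|F\|_{L^1_tH^s},\qquad t\le T.
\end{equation}

\begin{lemma}\label{LEM:prod}
We have $\|f\|_E\les\|f\|_{H^{1/2+\delta}}$ and $\|ff'\|_{H^{\delta-1/2}}\les\|f\|_E\|f'\|_E$. Moreover, for $t\le T$,
\begin{align*}
\|\Pi_<(f,\psi)\|_{L^1_tH^{-1}}+\|\I\Pi_<(f,\psi)\|_{C_tE}+\|\Pi_*(f,\psi)\|_{L^1_tH^{\delta-1/2}}
&\les\|f\|_{L^2_tE}\|\psi\|_{\cS_T},\\
\|\Pi_=(f,\psi)\|_{L^1_tL^2}&\les\|f\|_{L^2_tH^{1/2+\delta}}\|\psi\|_{\cS_T}.
\end{align*}
\end{lemma}

\begin{proof}
The first two bounds are the Sobolev embeddings $H^{1/2+\delta}\subset L^p$ and $L^{p/2}\subset H^{2\delta-1/2}$.

The kernel of $\jb\nabla^{-1}\sin(t\jb\nabla)$ on $\R^3$ is the sum of $\delta(t-|x|)/(4\pi t)$ and a bounded function supported in $\{|x|\le t\}$. Hence this operator is bounded on $L^\infty(\T^3)$ for $t\le T$. Interpolation with \eqref{energy} gives
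\[
\|\PP_K\I F\|_{C_tL^p}\les K^{-2/p}\|F\|_{L^1_tL^p}.
\]
The terms of $\Pi_<$ with a given $K$ have frequency $\sim K$. Since $\frac2p$ and $\frac34$ exceed $\frac12+\kappa$, the bounds on $\Pi_<$ follow.

For the other two parts we use
\[
\|\PP_Lf\,\PP_K\psi\|_{L^2}\les L^{-s}\|f\|_{H^s}\|\PP_K\psi\|_{L^\infty}.
\]
A term of $\Pi_*$ has frequency $\sim\max(K,L)$ and satisfies $L\gtrsim K^{1/8}$. Take $s=\frac14$ and sum over $L$. This gives the factor $K^{\delta-\frac12-\frac1{32}}\le K^{-\frac12-\kappa}$. For $\Pi_=$, take $s=\frac12+\delta$.
\end{proof}

\subsection{Oscillatory sums}
Part (i) of the next lemma is a form of the basic counting estimate for waves; compare \cite{Br,BDNY}.

\begin{lemma}\label{LEM:count}
\textup{(i)} Let $n\in\Z^3$, $K\ge1$, and $j\in\R$. The number of $k\in\Z^3$ with $|k|\le2K$ and $|\jb{n+k}\pm\jb k-j|\le1$ is $O(K^2)$ for the plus sign, and $O(K^2+K^3\jb n^{-1})$ for the minus sign.

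\textup{(ii)} For finitely many $c_k\in\mathbb C$ and $\lambda_k\in\R$,
\[
\Big\|\sum_kc_ke^{i\tau\lambda_k}\Big\|_{L^2_\tau(0,T)}^2\les\sum_k|c_k|\cdot\sup_{j\in\Z}\sum_{\lambda_k\in[j,j+1)}|c_k| .
\]

\textup{(iii)} For $b\in L^2(\Sp)$ and $n\in\Z^3$,
\[
\Big\|\int_{\Sp}b(\om)e^{-i\tau n\cdot\om}d\om\Big\|_{L^2_\tau(0,T)}\les\jb n^{-\frac12}\|b\|_{L^2(\Sp)}.
\]
\end{lemma}

\begin{proof}
(i) The case $n=0$ is clear. Otherwise, the number in question is at most the volume of
\[
\big\{k\in\R^3:\ |k|\le3K,\ \big||n+k|\pm|k|-j\big|\le5\big\}.
\]
In the variables $r_1=|k|$ and $r_2=|n+k|$, the volume element is $2\pi|n|^{-1}r_1r_2\,dr_1dr_2$, and $|r_1-r_2|\le|n|$. On our set, $r_1r_2\les K(K+|n|)$. The area of the corresponding region in the $(r_1,r_2)$-plane is $O(K)$, and it is also $O(|n|)$ for the plus sign. This gives both bounds.

(ii) Multiply the sum by a Schwartz function that has modulus at least one on $[0,T]$ and has compactly supported Fourier transform. The blocks $\{\lambda_k\in[j,j+1)\}$ then have boundedly overlapping spectra.

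(iii) For $n\neq0$, integrate over the circles on which $n\cdot\om$ is constant, and apply Plancherel's identity in the variable $n\cdot\om/|n|$.
\end{proof}

By (iii), $\K_a$ is bounded from $L^2_TH^s$ to $L^\infty_TH^{s+\frac12}$.

\subsection{Tools from stochastic analysis}
We use the following standard facts \cite{Nu}. A $j$-fold Wiener integral with kernel $F$ has second moment at most $j!\,\|F\|_{L^2}^2$, whether or not $F$ is symmetric. All its moments are comparable. Products are decomposed into such integrals by Wick's formula.

Write $\ft\xi(k)=\dot\beta_k$, where the $\beta_k=\overline{\beta_{-k}}$ are the usual complex Brownian motions with $\E|\beta_k(t)|^2=t$. For $g=(s,y)\in\HH$ and $t\le T$, the process $\Psi_g=\tau_g\Psi$ is given by
\begin{equation}\label{gamma}
\ft\Psi_g(k,t)=\int_0^T\gamma_g(k;t,r)\,d\beta_k(r),\qquad
\gamma_g(k;t,r)=e^{-ik\cdot y}\,\frac{\sin\big((t-s-r)_+\jb k\big)}{\jb k}.
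\end{equation}
The covariance $C_k(t,t')=\E[\ft\Psi(k,t)\ft\Psi(-k,t')]$ vanishes if $t\wedge t'\le0$, and
\begin{equation}\label{cov}
C_k(t,t')=\frac{(t\wedge t')_+}{2\jb k^2}\cos\big((t-t')\jb k\big)+O(\jb k^{-3}).
\end{equation}
Bernstein's inequality and Gaussian moment bounds give $\E\|\PP_K\Psi(t)\|_{L^\infty}^2\les K^{1+\kappa}$. Hence $\Psi\in\cS_T$ almost surely. We also have $\Psi\in C_TH^{-\sigma}$ almost surely for all $\sigma>\frac12$; see \cite[Lemma 3.1]{GKO2}. By the continuity of the shifts, $\Psi^\eps\to\Psi$ in both spaces.

\section{On the stochastic terms}\label{SEC:sto}

Each object in Proposition \ref{PROP:main} is an average of objects built from shifted copies of $\Psi$. For $g,g',g''\in\HH$, let $Q_{g,g'}=\wick{\Psi_g\Psi_{g'}}$ and $Y_{g,g'}=\I Q_{g,g'}$, and set
\[
Z^K_{g,g',g''}=\wt\PP_KY_{g',g''}\cdot\PP_K\Psi_g,\qquad
R^K_{g,g'}f=\wt\PP_K\I\Pi_<(f,\Psi_{g'})\cdot\PP_K\Psi_g .
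\]
The symbol of $\Pi_<$ is
\[
\chi_<(n,k)=\sum_{L\le K^{1/8}/64}\varphi_L(n)\varphi_K(k)\in[0,1],
\]
where the sum is over both $L$ and $K$. For $\chi=1$ or $\chi=\chi_<$, define a deterministic causal operator by
\[
\ft{\M^{\chi,K}_{g,g'}f}(n,t)=\int_0^tM^{K}_{g,g'}(n;t,t')\ft f(n,t')\,dt',
\]
where, with $g=(s,y)$, $g'=(s',y')$, $(\bar s,\bar y)=g'-g$, and $\tau=t-t'$,
\begin{equation}\label{M}
M^{K}_{g,g'}(n;t,t')=\sum_{k}\varphi_K(k)\wt\varphi_K(n+k)\chi(n,k)
\frac{\sin(\tau\jb{n+k})}{\jb{n+k}}\,e^{-ik\cdot\bar y}\,C_k(t-s,t'-s').
\end{equation}
By Wick's formula,
\begin{equation}\label{wick}
\begin{split}
Z^K_{g,g',g''}&=W^K_{g,g',g''}+\M^{1,K}_{g,g'}\Psi_{g''}+\M^{1,K}_{g,g''}\Psi_{g'},\\
R^K_{g,g'}&=A^K_{g,g'}+\M^{\chi_<,K}_{g,g'},
\end{split}
\end{equation}
where $W^K$ belongs to the third Wiener chaos and $A^K$ to the second. We first show that these components are insensitive to the shifts. Without shifts, the bounds below are due to \cite{GKO2}. Let $\mathrm{HS}$ denote the space of Hilbert--Schmidt operators from $L^2_TL^2$ to $L^2_TH^{-1/4}$.

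\begin{lemma}\label{LEM:sto}
The objects $Q_{g,g'}$, $Y_{g,g'}$, $W_{g,g',g''}=\sum_KW^K_{g,g',g''}$, and $A_{g,g'}=\sum_KA^K_{g,g'}$ are bounded continuous functions of the shifts, with values in $L^2(\Omega;B)$ for
\[
B=L^2_TH^{-2},\qquad C_TE,\qquad L^2_TH^{-\frac14},\qquad\mathrm{HS},
\]
respectively. The two series converge uniformly in the shifts.
\end{lemma}

\begin{proof}
The kernels \eqref{gamma} are continuous in $g$, and all the majorants below are independent of the shifts. Continuity thus follows from dominated convergence, and it suffices to prove the bounds.

First,
\[
\E|\ft Q_{g,g'}(n,t)|^2\les\sum_{k+l=n}\jb k^{-2}\jb l^{-2}\les\jb n^{-1},
\]
which is the claim for $Q$. The same bound holds for $\dt\ft Y_{g,g'}(n,t)$.

Next, $\ft Y_{g,g'}(n,t)$ is a double Wiener integral with kernel
\[
F_{k,l}(r,r')=\int_0^t\frac{\sin((t-t')\jb n)}{\jb n}\gamma_g(k;t',r)\gamma_{g'}(l;t',r')\,dt',\qquad k+l=n .
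\]
The integrand is supported on an interval, where it is a combination of eight exponentials. Therefore
\[
|F_{k,l}|\les\frac1{\jb n\jb k\jb l}\sum_{\pm,\pm}\frac1{1+|\jb n\pm\jb k\pm\jb l|}.
\]
By symmetry, we may assume $|k|\le|l|$. If $\jb k\sim K$, then $\jb l\gtrsim K+\jb n$. Lemma \ref{LEM:count}\,(i) yields
\begin{equation}\label{Yb}
\sum_{k+l=n}\|F_{k,l}\|_{L^2}^2\les\frac1{\jb n^2}\sum_K\frac{K^2+K^3\jb n^{-1}}{K^2(K+\jb n)^2}\les\jb n^{-4+\kappa}.
\end{equation}
The law of $Y_{g,g'}$ is invariant under spatial translations. Hence, at each point, $\PP_KY_{g,g'}$ and $\dt\PP_KY_{g,g'}$ have $L^8(\Omega)$-norms $O(K^{-\frac12+\kappa})$ and $O(K)$. Since $Y_{g,g'}(0)=0$, we obtain
\[
\E\sup_{t\le T}\|\PP_KY_{g,g'}(t)\|_{L^8}^8
\le8\,\E\int_0^T\!\!\int_{\T^3}|\PP_KY_{g,g'}|^7|\dt\PP_KY_{g,g'}|\les K^{-\frac52+7\kappa}.
\]
As $\frac5{16}-\kappa>\frac14$ and $p<8$, this proves the claim for $Y$.

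The coefficient $\ft W^K(n,t)$ vanishes unless $\jb n\les K$. Its kernel is the product of a kernel $F_{k,l}$ with $\jb{k+l}\sim K$, a kernel $\gamma_g(k')$ with $\jb{k'}\sim K$, and a cutoff, where $k+l+k'=n$. By \eqref{Yb},
\[
\E|\ft W^K(n,t)|^2\les K^3K^{-4+\kappa}K^{-2},\qquad\text{so that}\qquad
\E\|W^K\|_{L^2_TH^{-1/4}}^2\les K^{-\frac12+\kappa}.
\]

Finally, $A^K_{g,g'}$ maps $\ft f(n_1,t')$ to the mode $n$ at time $t\geq t'$ through the kernel
\[
\sum_{k+k'=n-n_1}\varphi_K(k')\wt\varphi_K(n_1+k)\chi_<(n_1,k)\frac{\sin((t-t')\jb{n_1+k})}{\jb{n_1+k}}\,
\wick{\ft\Psi_{g'}(k,t')\ft\Psi_g(k',t)}.
\]
In every nonzero term, $\jb k\sim\jb{k'}\sim K$, $\jb{n_1}\les K^{1/8}$, and $\jb n\les K$. The second moment of the kernel is thus $O(K^{-3})$. It follows that
\[
\E\|A^K_{g,g'}\|_{\mathrm{HS}}^2\les K^{-3}K^{\frac38}K^{\frac52}=K^{-\frac18}.\qedhere
\]
\end{proof}

\section{Paracontrolled operators}

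We turn to the deterministic operators in \eqref{wick}. Their sum over $K$ is bounded uniformly in the shifts, but it is \emph{discontinuous} at zero shift. For $g=g'=0$, the cancellation under $k\mapsto-k$ that we use was found in \cite{GKO2}. With shifts, it leaves a Dirichlet integral. We measure the kernels in an integral norm in time, in the spirit of \cite{OOT}, so that the input needs no time regularity.

\begin{lemma}\label{LEM:key}
Let $\chi=1$ or $\chi=\chi_<$, and let $n\in\Z^3$ and $t\le T$. The series $M_{g,g'}=\sum_KM^K_{g,g'}(n;t,\cdot)$ converges in $L^2(0,t)$. Its partial sums have norm $O(\jb n^{-1/3})$, uniformly in $t$, $g$, and $g'$. For fixed $g$ and $g'$, we have
\begin{equation}\label{jump}
\lim_{\eps\to0}M_{\eps g,\eps g'}(n;t,t')=M_{0,0}(n;t,t')
-\frac{\pi t'}8\int_{\Sp}e^{-i(t-t')n\cdot\om}\sgn\ell_\om(g'-g)\,d\om
\end{equation}
in $L^2_{t'}(0,t)$.
\end{lemma}

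\begin{proof}
The kernel vanishes unless $s,s'\le T$, so we may assume $|\bar s|\le T$. By periodicity, we may also assume $\bar y\in[-\pi,\pi)^3$. Let $m=((t-s)\wedge(t'-s'))_+\le T$, which does not depend on $k$.

\smallskip\noindent
$\bullet$ {\bf Step 1: reduction to a model sum.}
In \eqref{M}, we have $\jb k\sim\jb{n+k}\sim K\gtrsim\jb n$. By \eqref{cov},
\[
M^K_{g,g'}=\frac m4\big(D^K_-+D^K_+\big)+O(K^{-1}),
\]
where
\[
D^K_\pm=\sum_k\frac{\varphi_K(k)\wt\varphi_K(n+k)\chi(n,k)}{\jb{n+k}\jb k^2}\,e^{-ik\cdot\bar y}
\sin\Big(\tau\big(\jb{n+k}\pm\jb k\big)\pm\bar s\jb k\Big).
\]
The coefficients are $O(K^{-3})$. By Lemma \ref{LEM:count}\,(i) and (ii),
\begin{equation}\label{D}
\|D^K_+\|_{L^2_\tau}\les K^{-\frac12},\qquad\|D^K_-\|_{L^2_\tau}\les\jb n^{-\frac12}.
\end{equation}
Let $K_n$ be the least dyadic number exceeding $C_0\jb n^8$, where $C_0$ is a large constant. By \eqref{D}, the terms with $K<K_n$ contribute $O(\jb n^{-1/2}\log(2+|n|))$.

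Now let $K\ge K_n$. Then $\wt\varphi_K(n+k)\chi(n,k)=1$ on the support of $\varphi_K$. With $\om_k=k/|k|$, we have
\[
\jb{n+k}-\jb k=n\cdot\om_k+O(\jb n^2K^{-1}),\qquad\jb k=|k|+O(K^{-1}).
\]
Since $\jb n^2K^{-1}\le K^{-3/4}$, it follows that
\[
D^K_-=\sum_k\frac{\varphi_K(k)}{|k|^3}e^{-ik\cdot\bar y}\sin\big(\tau n\cdot\om_k-\bar s|k|\big)+O(K^{-\frac34}).
\]
Write the sine as a difference of exponentials, and replace $k$ by $-k$ in the term containing $e^{i\tau n\cdot\om_k}$. The sum becomes $-S^K$, where
\[
S^K=\sum_k\frac{\varphi_K(k)}{|k|^3}e^{-i\tau n\cdot\om_k}\sin\big(\bar s|k|-k\cdot\bar y\big).
\]
Thus, for $K\ge K_n$,
\begin{equation}\label{red}
\big\|M^K_{g,g'}+\tfrac m4S^K\big\|_{L^2(0,t)}\les K^{-\frac12}.
\end{equation}

\smallskip\noindent
$\bullet$ {\bf Step 2: Poisson summation.}
We have $S^K=\sum_{j\in\Z^3}J^K_j$, where
\[
J_j^K=\int_{\R^3}\frac{\varphi_K(k)}{|k|^3}e^{-i\tau n\cdot\om_k}\sin\big(\bar s|k|-k\cdot(\bar y+2\pi j)\big)\,dk .
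\]
If $|j|>T+2$, the gradient of the argument of the sine has length at least $|j|$. Each derivative of the amplitude costs a factor $O(\jb n/K)$. Four integrations by parts give
\begin{equation}\label{far}
|J^K_j|\les\jb n^4K^{-4}|j|^{-4},\qquad|j|>T+2 .
\end{equation}

For the finitely many other $j$, we use polar coordinates:
\[
J^K_j=\int_{\Sp}e^{-i\tau n\cdot\om}\,\Phi\big(K\lambda_j(\om)\big)\,d\om,\qquad
\lambda_j(\om)=\ell_\om(\bar s,\bar y)-2\pi\om\cdot j,
\]
where
\[
\Phi(\lambda)=\int_0^\infty\big(\phi(r)-\phi(2r)\big)\sin(r\lambda)\frac{dr}r .
\]
Since $|\Phi(\lambda)|\les\min(|\lambda|,|\lambda|^{-1})$, the series $\sum_K|\Phi(K\lambda)|$ is bounded uniformly in $\lambda$. By telescoping and Dirichlet's integral,
\begin{equation}\label{dir}
\sum_{K\ge K_n}\Phi(K\lambda)=\frac\pi2\sgn\lambda-\int_0^\infty\phi\Big(\frac{2r}{K_n}\Big)\sin(r\lambda)\frac{dr}r .
\end{equation}
By Lemma \ref{LEM:count}\,(iii) and dominated convergence on $\Sp$, the series $\sum_{K\ge K_n}J^K_j$ converges in $L^2_\tau$, with partial sums of norm $O(\jb n^{-1/2})$. Together with \eqref{D}, \eqref{red}, and \eqref{far}, this proves the first two assertions.

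\smallskip\noindent
$\bullet$ {\bf Step 3: the limit.}
Replace $(g,g')$ by $(\eps g,\eps g')$. Then $m\to t'$ uniformly. Each term with $K<K_n$, each remainder in \eqref{red}, and each term in \eqref{far} is continuous at $\eps=0$. Their bounds are summable and independent of $\eps$, so their sum is also continuous at $\eps=0$. The integral on the right-hand side of \eqref{dir} is a bounded continuous function of $\lambda$, and so its contribution is continuous as well.

It remains to consider the terms
\[
-\frac m4\cdot\frac\pi2\int_{\Sp}e^{-i\tau n\cdot\om}\sgn\big(\eps\ell_\om(g'-g)-2\pi\om\cdot j\big)\,d\om,\qquad|j|\le T+2 .
\]
For $j\ne0$, they are continuous at $\eps=0$ because $\om\cdot j\ne0$ for almost every $\om$. For $j=0$, the term vanishes at $\eps=0$, whereas for $\eps>0$ the sign equals $\sgn\ell_\om(g'-g)$. This proves \eqref{jump}.
\end{proof}

Let $\M^\chi_{g,g'}=\sum_K\M^{\chi,K}_{g,g'}$. By Lemma \ref{LEM:key} and the Cauchy--Schwarz inequality, the series converges strongly. The operators and their partial sums are uniformly bounded from $L^2_TH^{-\frac12-\kappa}$ to $L^2_TH^{-\frac14}$. Comparing \eqref{jump} with \eqref{K}, and using dominated convergence in $(n,t)$, we obtain
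\begin{equation}\label{strong}
\M^\chi_{\eps g,\eps g'}\tau_{\eps g''}f\longrightarrow\M^\chi_{0,0}f-\tfrac14\K_bf,\qquad
b(\om)=\sgn\ell_\om(g'-g),
\end{equation}
in $L^2_TH^{-1/4}$, for every $f\in L^2_TH^{-\frac12-\kappa}$.

In view of \eqref{wick} and Lemma \ref{LEM:sto}, we can now define $Z_{g,g',g''}=\sum_KZ^K_{g,g',g''}$ and $R_{g,g'}=\sum_KR^K_{g,g'}$. We set
\[
Q=Q_{0,0},\qquad Y=Y_{0,0},\qquad Z=Z_{0,0,0},\qquad R=R_{0,0}.
\]
Given a finite signed measure $\mu$ on $\HH^3$ of mass one, let
\[
Z^\eps_\mu=\int Z_{\eps g,\eps g',\eps g''}\,d\mu,\qquad
R^\eps_\mu=\int R_{\eps g,\eps g'}\tau_{\eps g''}\,d\mu,\qquad
a_\mu(\om)=\int\sgn\ell_\om(g'-g)\,d\mu .
\]
Our uniform bounds allow us to exchange these integrals with the sums over $K$.

\begin{lemma}\label{LEM:av}
Every sequence $\eps\to0$ has a subsequence along which the following holds almost surely, for all $T$. The operators $R^\eps_\mu:L^2_TL^2\to L^2_TH^{-1/4}$ are uniformly bounded and converge strongly to $R-\frac14\K_{a_\mu}$. If $\mu$ is symmetric in $(g',g'')$, then $Z^\eps_\mu\to Z-\frac12\K_{a_\mu}\Psi$ in $L^2_TH^{-1/4}$.
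\end{lemma}

\begin{proof}
By Lemma \ref{LEM:sto} and dominated convergence,
\[
\E\int\Big(\|A_{\eps g,\eps g'}-A_{0,0}\|_{\mathrm{HS}}+\|W_{\eps g,\eps g',\eps g''}-W_{0,0,0}\|_{L^2_TH^{-1/4}}\Big)d|\mu|\longrightarrow0 .
\]
Choose a subsequence along which the integral tends to zero almost surely for all integers $T$. Since $\tau_{\eps g''}$ tends strongly to the identity, this handles $A$ and $W$ in \eqref{wick}. For the other terms, integrate \eqref{strong} against $\mu$. In $Z^\eps_\mu$, we apply it with $f=\Psi$, and the two terms in \eqref{wick} contribute equally by symmetry.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:main}]
By bilinearity,
\begin{equation}\label{Ye}
Y^\eps=\int Y_{\eps(h+e),\,\eps(h'+e')}\,\mm(dh,dh')\,\eta(de)\,\eta(de').
\end{equation}
To justify this, truncate $\Psi$ in frequency and remove the truncation in $L^2(\Omega)$ on both sides. Part (i) then follows from Lemma \ref{LEM:sto}.

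Let $(h_1,h_1')$ and $(h_2,h_2')$ be distributed according to $\mm$, and $e_1,e_2,e_3$ according to $\eta$, under the product measure. Let $\mu$ be the image of this measure under
\[
g=h_1'+e_1,\qquad g'=h_1+h_2+e_2,\qquad g''=h_1+h_2'+e_3 .
\]
Let $\mu'$ be defined in the same way with $e_3$ omitted. Then $\mu$ is symmetric in $(g',g'')$, and $a_\mu=a_{\mu'}=a$ by \eqref{a}. Since the shifts commute with $\I$ and distribute over products, we have $Z^\eps=Z^\eps_\mu$ and $R^\eps=R^\eps_{\mu'}$. Indeed, these identities hold term by term in $K$, and the resonant product of two functions in $L^2_{t,x}$ converges in $L^1_{t,x}$. Parts (ii) and (iii) now follow from Lemma \ref{LEM:av}.
\end{proof}

\section{Proofs of Theorems \ref{THM:LWP} and \ref{THM:2}}

For $U=(w,v)$, define $\Gamma_\eps U=(w',v')$ as follows. The function $v'$ is the right-hand side of the second equation in \eqref{syse}, and $w'$ is the right-hand side of the first, with $v$ replaced by $v'$. Define $\Gamma_0$ in the same way from \eqref{sys}. The fixed points of these causal maps are the solutions to the two systems. By \eqref{energy} and Lemma \ref{LEM:prod}, they act on $C_T\X$, and for $t\le T$,
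\begin{equation}\label{lip}
\|\Gamma_\eps U-\Gamma_\eps U'\|_{C_t\X}\le\Lambda\big(1+\|U\|_{C_t\X}+\|U'\|_{C_t\X}\big)\|U-U'\|_{L^2_t\X}.
\end{equation}
The constant $\Lambda$ depends only on $T$, $\|\Psi\|_{\cS_T}$, the total variations of $\mm$ and $\eta$, and the norm of $R^\eps$. For $\eps=0$, the last three are replaced by the norms of $R$ and $a$.

Let $\pi_N$ be the radial retraction of $\X$ onto its ball of radius $N$, applied at each time. By \eqref{lip}, the Picard iterates of $U\mapsto\Gamma_\eps(\pi_NU)$ converge on $[0,T]$ at a factorial rate. The limit is a fixed point of $\Gamma_\eps$ until its norm reaches $N$. Uniqueness follows from \eqref{lip} and Gronwall's inequality. Letting $N,T\to\infty$, we obtain a unique maximal solution, whose norm is unbounded if its existence time is finite. The construction shows that it is adapted, and that its existence time is a positive stopping time.

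\begin{proof}[Proof of Theorem \ref{THM:LWP}]
Existence and uniqueness were just proved. By \eqref{sys}, the process $u=\Psi+w$ satisfies $\Box u+\mathcal N+\K_au=\xi$, where
\[
\mathcal N=Q+w^2+2\Pi_<(w,\Psi)+2\Pi_*(w,\Psi)+2\Pi_=(v,\Psi)-2Z-4Rw .
\]
We have to identify $\mathcal N$ with the limit \eqref{square}. Regard $\varrho$ as a measure on $\{0\}\times\R^3$, and take $\mm=\varrho\otimes\varrho$, so that $(\varrho_\eps*u)^2=B_\eps(u,u)$. Let $\mu$ be the image of $\mm$ under $(h,h')\mapsto(h,h',h')$. The first equation in \eqref{sys} gives
\[
B_\eps^=(w,\Psi)=-Z^\eps_\mu-2R^\eps_\mu w+B_\eps^=(v,\Psi).
\]
Here $a_\mu=0$, because $\sgn\ell_\om(h'-h)$ is antisymmetric. By Lemmas \ref{LEM:av} and \ref{LEM:prod}, the right-hand side tends to $-Z-2Rw+\Pi_=(v,\Psi)$. The terms $B_\eps(w,w)$, $B_\eps^<(w,\Psi)$, and $B^*_\eps(w,\Psi)$ converge by Lemma \ref{LEM:prod} and the continuity of the shifts. Finally, $B_\eps(\Psi,\Psi)-\E B_\eps(\Psi,\Psi)\to Q$ by Lemma \ref{LEM:sto}. This proves \eqref{square}.
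\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:2}]
It suffices to prove almost sure convergence along a subsequence as in Proposition \ref{PROP:main}. Fix a realization with $T<T_a$, and let $U\in C_T\X$ be the solution to \eqref{sys}. By Proposition \ref{PROP:main}, the constant $\Lambda$ in \eqref{lip} is uniform in $\eps$. The same proposition, Lemma \ref{LEM:prod}, and the continuity of the shifts show that
\[
r_\eps:=\|\Gamma_\eps U-\Gamma_0U\|_{C_T\X}\longrightarrow0 .
\]
Let $U_\eps=(w_\eps,v_\eps)$ be the maximal solution to \eqref{syse}, and let $d(t)=\|U_\eps-U\|_{C_t\X}$. As long as $d(t)\le1$, the estimate \eqref{lip} gives
\[
d(t)^2\le2r_\eps^2+C\int_0^td(t')^2dt',
\]
with $C$ independent of $\eps$. By Gronwall's inequality and continuity, $U_\eps$ exists on $[0,T]$ for small $\eps$, and $U_\eps\to U$ in $C_T\X$.

The function $u=\Psi^\eps+w_\eps$ solves \eqref{micro} and belongs to $C_TL^p$. If $u\in C_TL^q$ with $3<q<4$, then \eqref{micro}, \eqref{energy}, and Sobolev's inequality give $u\in C_TL^{q_1}$, where $1-\frac3{q_1}=2(1-\frac3q)$. After finitely many steps, we get $u\in C_TL^4$. Hence $T_\eps>T$ and $u=u_\eps$. Since $\Psi^\eps\to\Psi$ in $C_TH^{-\sigma}$, the theorem follows.
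\end{proof}

\section{On the universality class of SNLW}

We first give a formula for the anomaly. For a measure $\nu$ on $\HH$, write
\[
\ft\nu(r,\om)=\int e^{-ir\ell_\om(h)}\nu(dh).
\]
The integrals $\frac2\pi\int_{1/N}^N\sin(r\lambda)\frac{dr}r$ converge boundedly to $\sgn\lambda$. Since $\mm$ is symmetric, \eqref{a} becomes the improper integral
\begin{equation}\label{aF}
a(\om)=-\frac2\pi\int_0^\infty\operatorname{Im}\ft\rho(r,\om)\,|\ft\eta(r,\om)|^2
\bigg(\int\cos\big(r\ell_\om(h-h')\big)\mm(dh,dh')\bigg)\frac{dr}r .
\end{equation}
In all the examples below, $\mm$ is the image of $\rho$ under $h\mapsto(h,h)$. Then $B_1(u,u)=\rho*u^2$, and the inner integral in \eqref{aF} equals one.

\begin{proof}[Proof of Theorem \ref{THM:3}]
(i) Suppose that the laws agree on $[0,T]$, and let $b=a'-a$. Choose a sequence along which \eqref{square} converges almost surely for both processes. Then $\wick{u^2}$ is one and the same nonanticipating functional of the path $u$. For $n\in\Z^3$ and $t$ less than the lifetime of the path, set
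\[
\beta_n^a(t;u)=\dt\ft u(n,t)+\int_0^t\Big(\jb n^2\ft u+\ft{\wick{u^2}}+\ft{\K_au}\Big)(n,t')\,dt' .
\]
By Theorem \ref{THM:LWP}, $\beta_n^a(t;u^a)=\beta_n(t)$ for $t<T_a$. The martingale $\beta_n(t\wedge T_a)$ is therefore adapted to the filtration generated by the killed process $u^a$, and it is a martingale for that filtration. The same holds for $a'$. Since the laws agree, $\beta^{a'}_n(\cdot\,;u^a)$, stopped at $T\wedge T_a$, is also a continuous martingale for the filtration of $u^a$. The difference of the two martingales is $\int_0^t\ft{\K_bu^a}(n,t')dt'$. It has zero quadratic variation, and so it vanishes. Thus, almost surely,
\begin{equation}\label{volt}
\int_0^tG_n(t-t')\,t'\ft{u^a}(n,t')\,dt'=0\quad\text{for }t<T\wedge T_a,\qquad
G_n(\tau)=\int_{\Sp}b(\om)e^{-i\tau n\cdot\om}d\om .
\end{equation}

The Fourier transform of $b\,d\om$ is continuous and nonzero, and the lines through lattice points are dense in $\R^3$. Hence the entire function $G_n$ is nonzero for some $n$. Let $j$ be its order of vanishing at $0$. Differentiating \eqref{volt} $j+1$ times gives a homogeneous Volterra equation of the second kind for $t\,\ft{u^a}(n,t)$. It follows that $\ft{u^a}(n,\cdot)=0$ on $[0,T\wedge T_a)$. Then $\beta_n=\beta_n^a(\cdot\,;u^a)$ is absolutely continuous on this interval, which has probability zero.

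\smallskip\noindent
(ii) Let $a_{\rm e}$ and $a_{\rm o}$ be the even and odd parts of $a$. Fix a nonzero function $0\le\psi\in C_c^\infty((\frac12,1))$. Given real numbers $c_1,c_2$, define a real Schwartz function $f$ on $\R^3$ by
\[
\int e^{ir\om\cdot y}f(y)\,dy=\psi(r)\big(c_1a_{\rm e}(\om)+ic_2a_{\rm o}(\om)\big).
\]
The measure $\rho=\delta_{(0,0)}+\delta_1(ds)\otimes f(y)dy$ has mass one, and
\[
-\operatorname{Im}\ft\rho(r,\om)=\psi(r)\big(c_1a_{\rm e}(\om)\sin r-c_2a_{\rm o}(\om)\cos r\big).
\]
Let $\eta$ be a spatial Schwartz kernel whose Fourier transform equals one on the unit ball. The integrals of $\psi(r)r^{-1}\sin r$ and $\psi(r)r^{-1}\cos r$ are positive. Hence \eqref{aF} equals $a$ for a suitable choice of $c_1$ and $c_2$.

\smallskip\noindent
(iii) If $\rho$ is even, then $\ft\rho$ is real, and $a=0$ by \eqref{aF}. If $B_1(u,u)$ is a gradient, then its linearization at $u=1$ is a symmetric operator. This linearization is the spatial convolution with $2\rho$, so $\rho$ is even.

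\smallskip\noindent
(iv) Let $\nu_b$ be the image of $e^{-s}ds$, $s>0$, under $s\mapsto(s,sb)$. It is the forward fundamental solution of $1+\dt+b\cdot\nabla$, and
\[
\ft\nu_b(r,\om)=\frac1{1+i\lambda r},\qquad\lambda=1-b\cdot\om>0 .
\]
Inverting the two first-order factors in \eqref{fourth}, we obtain \eqref{micro} with $\rho=\eta=\nu_0*\nu_b$. For fixed $\eps$, convolution with the rescaled $\nu_0$ turns the kernel \eqref{gamma} into one of size $O(\jb k^{-2})$, with time derivative $O(\jb k^{-1})$. Kolmogorov's criterion then shows that $\Psi^\eps$ is continuous. By \eqref{aF},
\[
a_b(\om)=\frac2\pi\int_0^\infty\frac{(1+\lambda)\,dr}{(1+r^2)^2(1+\lambda^2r^2)^2}
=\frac{1+3\lambda+\lambda^2}{2(1+\lambda)^2}=\frac12+\frac\lambda{2(1+\lambda)^2}.
\]
For $b=(\theta,0,0)$ with $0<\theta<1$, this is a rational function of $\om_1$ whose only pole is at $2/\theta$. These functions are linearly independent.
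\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:1}]
As in the proof of (iv), the equation \eqref{third} is the model with $\rho=\eta=\nu_0$. By \eqref{aF}, its anomaly is
\[
a=\frac2\pi\int_0^\infty\frac{dr}{(1+r^2)^2}=\frac12 .
\]
The claims now follow from Theorem \ref{THM:2} and Theorem \ref{THM:3}\,(i).
\end{proof}

\end{document}
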